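# Entanglement island and Page curve for a one-sided charged black hole with backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the island rule to a Reissner–Nordström (RN) black hole formed by a null shell in the "in" vacuum. Instead of fixing the background, we solve the semiclassical Einstein–Maxwell equations of the $s$-wave (Polyakov) model. We control the solution through its approach to extremality, up to times exponentially long in the entropy, and obtain the Page curve on this whole range. For $Q/(\sqrt G M)<2\sqrt6/5$ the Page transition occurs while the hole is still hot, at a time that we give in closed form. For larger charge the hole cools first. The entropy without an island then stays finite and grows logarithmically, and the island takes over only when $\ln v\simeq 3(3S_e-2S_0)/c$. Here $S_0$ and $S_e$ are the initial and extremal entropies and $c$ is the central charge. No quantum extremal surface deeper in the interior lowers the result.

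## I. Introduction

In Hawking's calculation [1], the entropy of the radiation from a black hole keeps growing. Unitarity requires it to stay below the Bekenstein–Hawking entropy and to follow the Page curve [2]. The island rule [3–5] obtains this behaviour from semiclassical data. For the radiation $R$ outside a cutoff surface $A$, it reads

$$S(R)=\min\,\mathrm{ext}\left[\frac{\mathrm{Area}(\partial I)}{4G}+S_{\rm ent}(I\cup R)\right].\tag{1.1}$$

An extremizing boundary $\partial I$ is called a quantum extremal surface (QES). The empty island also competes in the minimum.

Qu, Lan, Yu, Gan and Shu [6], building on [7], applied (1.1) to a collapsing RN black hole in the "in" vacuum. On a fixed background they found the Page time $12S_{\rm BH}/(c\kappa)$. They noted that their method fails near extremality, and concluded that the entropy without an island is ill-defined at extremality. The same analysis has recently been carried over to Kerr [8]. A fixed background cannot settle these questions, because emission of neutral quanta drives every charged hole into the near-extremal regime.

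Backreaction has been included in solvable dilaton models [9], in Jackiw–Teitelboim (JT) gravity [4,10–12], and in adiabatic near-horizon treatments [3,13]. The adiabatic Page curve is $\min\{2(S_0-S_{\rm BH}),S_{\rm BH}\}$, and Ref. [11] observed that an extremal entropy delays its transition. If $S_e>2S_0/3$, however, this curve has no transition at all. The outcome is then decided after the adiabatic approximation has failed. The semiclassical equations of the RN hole were studied in [14] and integrated numerically in [15], but we know of no derivation of the Page curve from their solutions. We give one here, including the late regime.

Take the extremal radius $r_e=\sqrt G\,Q$ as the unit of length, and define

$$a=\frac{Q}{\sqrt G M},\qquad r_0=\frac{1+\sqrt{1-a^2}}{a},\qquad S_e=\frac{\pi r_e^2}{G},\qquad \epsilon=\frac{c}{12S_e}.$$

Let $r_+(v)$ obey Hawking's law,

$$\frac{d r_+^2}{dv}=-\epsilon\,\frac{r_+^2-1}{4r_+^3},\qquad r_+(0)=r_0,\tag{1.2}$$

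and put $S_{\rm BH}(v)=S_er_+(v)^2$ and $S_0=S_{\rm BH}(0)$.

**Theorem.** *Fix $0<a<1$, $r_A>r_0$ and $\Lambda\ge1$. Let $A$ be the sphere $r=r_A$ at advanced time $v_A$. For small $\epsilon$, the model of Sec. II has a solution outside the hole up to $v=e^{\Lambda/\epsilon}$. As $\epsilon\to0$, uniformly for $0\le v_A\le e^{\Lambda/\epsilon}$,*

$$S(R)=\min\Big\{2[S_0-S_{\rm BH}(v_A)]+\frac c3\ln(1+v_A),\ S_{\rm BH}(v_A)\Big\}+o(S_0).\tag{1.3}$$

*With $a_c=2\sqrt6/5$ and $F(r)=\frac{r^3}{3}+r+\frac12\ln\frac{r-1}{r+1}$, the Page time satisfies*

$$v_{\rm Page}=(1+o(1))\,\frac8\epsilon\Big[F(r_0)-F\big(\sqrt{2/3}\,r_0\big)\Big]\qquad(a<a_c),\tag{1.4}$$

$$\ln v_{\rm Page}=(1+o(1))\,\frac3c\,(3S_e-2S_0)\qquad(a>a_c).\tag{1.5}$$

The value $a_c$ and Eq. (1.4) are what the adiabatic curve would predict. The new results are their derivation from the field equations, the extension (1.3) beyond the adiabatic regime, and Eq. (1.5). As in [6], we assume the island rule and consider islands with one spherical boundary.

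Sec. II sets up the model, and Sec. III constructs the geometry. Sec. IV computes the entropy with and without an island. Sec. V discusses the extremal stage, and Sec. VI concludes.

## II. Entanglement Entropy in the Evaporating Background

### A. Field equations

Write the metric as

$$ds^2=-e^{2\rho}dU\,dv+r^2(d\vartheta^2+\sin^2\vartheta\,d\varphi^2),$$

where $(U,v)$ are the coordinates that define the "in" vacuum. For $v<0$ spacetime is flat, with $\rho=0$ and $r=(v-U)/2$. A charged null shell falls in along $v=0$.

The matter consists of $c$ neutral massless two-dimensional Dirac fields, reflected at $r=0$. Their stress tensor is $T_{\pm\pm}=\frac{c}{12\pi}(\rho_{\pm\pm}-\rho_\pm^2)$ and $T_{Uv}=-\frac c{12\pi}\rho_{Uv}$, where $\pm$ stands for $U$ or $v$. For $v>0$ the field equations are [14,15]

$$\begin{gathered}(r^2+2\epsilon\rho)_{Uv}=-\tfrac12e^{2\rho}(1-r^{-2}),\qquad \rho_{Uv}+\frac{r_{Uv}}r=-\frac{e^{2\rho}}{4r^4},\\ r(r_{\pm\pm}-2\rho_\pm r_\pm)=-\epsilon(\rho_{\pm\pm}-\rho_\pm^2).\end{gathered}\tag{2.1}$$

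On the shell, $\rho=0$ and $r=-U/2$. At past null infinity, $\rho\to0$ and the mass is constant. In our units it is $M=1/a$.

We use a field redefinition of the Bilal–Callan–de Alwis type [16]. With $\omega=\sqrt{r^2-\epsilon}$, set

$$X=r\omega-\epsilon\ln\frac{r+\omega}2+\frac\epsilon2,\quad g=e^{(r^2-X)/\epsilon},\quad \Omega=ge^{2\rho},\quad \psi=r^2+2\epsilon\rho=X+\epsilon\ln\Omega .$$

Then $dX/dr=2\omega$ and $g=r(1+O(\epsilon/r^2))$. Define

$$V(X)=\frac{1-r^{-2}}g,\qquad W=V-\epsilon V'=\frac r{\omega g}\big(1-r^{-2}-\epsilon r^{-4}\big),$$

where primes denote $X$ derivatives. Equations (2.1) become

$$X_{Uv}=-\tfrac12\Omega W,\qquad(\ln\Omega)_{Uv}=-\tfrac12\Omega V',\qquad 2\epsilon\psi_{\pm\pm}=\psi_\pm^2-X_\pm^2 .\tag{2.2}$$

With $b=(\ln\Omega)_v$ and $\bar b=(\ln\Omega)_U$, introduce

$$N=-\frac{X_U}\Omega,\quad f=NX_v,\quad\beta=Nb,\quad K=N^2\big(b_v-\tfrac12b^2\big),\quad P=\frac{\bar b_U-\frac12\bar b^2}{X_U^2}.$$

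While $N>0$ we can use $(v,X)$ as coordinates. Let $\mathcal L=N\partial_v|_U=N\partial_v|_X+f\partial_X$ be the derivative along outgoing rays. Equations (2.2) and their derivatives give

$$N_X=-\epsilon PN,\quad f_X=\tfrac12W-\epsilon Pf,\quad \beta_X=\tfrac12V'-\epsilon P\beta,\quad K_X=\tfrac12V''f-2\epsilon PK,\tag{2.3}$$

$$\mathcal LP=\tfrac12V''-WP,\qquad \mathcal Lf=\tfrac12Wf-\epsilon K,\qquad\mathcal L\ln|X_U|=\tfrac12W.\tag{2.4}$$

The equations for $N_X$ and $\mathcal Lf$ are the two constraints. Combining the two equations for $f$ gives

$$N\partial_vf|_X=\epsilon(Pf^2-K).\tag{2.5}$$

Define $H$ by $H'=W/2$ and $H-r\to0$ at infinity, so that $H=r+1/r+O(\epsilon)$. At past null infinity,

$$N\to1,\qquad \beta,K\to0,\qquad H-f\to2M,\qquad P=O(r^{-4}).$$

On the shell $N=\omega/g$, so $P=O(r^{-4})$ there, uniformly in $\epsilon$.

Local existence is standard. Near past null infinity one iterates the transport equation for $P$, whose coefficients are convergent integrals of $P$ by (2.3). Elsewhere (2.2) is a semilinear wave system that propagates its constraints. Its solution continues as long as $r$ stays away from $\sqrt\epsilon$ and $X$, $\ln\Omega$ and their first derivatives stay bounded.

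### B. Generalized entropy

Let $A=(U_A,v_A)$, $\partial I=(U,v)$ and $z=v_A-v$. The state is pure, so we need the entropy of the region between $\partial I$ and $A$. Unfolding the reflection turns this region into one or two intervals of a chiral fermion, whose entropy is known exactly [17]. We drop the common ultraviolet constant at $A$ and use $c/6=2\epsilon S_e$. In units of $S_e$, the generalized entropies without and with an island are

$$\mathcal S_{\rm no}=2\epsilon\ln(v_A-U_A)+2\epsilon\rho_A,\tag{2.6}$$

$$\mathcal S=\psi+2\epsilon\ln[(U-U_A)z\eta]+2\epsilon\rho_A,\qquad \eta=\frac{(v-U)(v_A-U_A)}{(v_A-U)(v-U_A)}.\tag{2.7}$$

We admit boundaries with $U>U_A$ and $z\ge2\sqrt\epsilon$, provided that $r>\sqrt\epsilon$ on the ingoing ray from $U_A$ to $\partial I$. These conditions keep the configuration above the cutoff length $\sqrt\epsilon$ of the model. The boundary may lie in any smooth extension of the solution constructed below, including one that passes the inner horizon.

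In the flat region $\partial_v\mathcal S>r-2\epsilon/z>0$, so there is no QES there. For $v\ge0$ we use the following form of restricted quantum focusing (compare [18]).

**Lemma 1.** *On each ingoing ray, $\mathcal S$ has at most one critical point, and this point is its global maximum on the ray.*

*Proof.* By (2.2), $Z=e^{-\psi/2\epsilon}$ satisfies $Z_{UU}=(X_U/2\epsilon)^2Z\ge0$. At fixed $v$, $e^{-\mathcal S/2\epsilon}$ is proportional to $Z/w$, where

$$w=\frac{(U-U_A)(v-U)}{v_A-U}$$

is positive and strictly concave. Hence $Z_Uw-Zw_U$ is strictly increasing. It has the sign of $(Z/w)_U$. ∎

## III. Evaporating RN Black Hole

Let $X_*=1+O(\epsilon)$ be the zero of $W$, and put $x=X-X_*$. For $x\ge0$ we have $W\asymp x/r^3$, and $W'=1+O(\epsilon+|x|)$ near $x=0$. Here $p\lesssim q$ means $p\le Cq$ with $C$ independent of $\epsilon$ and of time, and $p\asymp q$ means both $p\lesssim q$ and $q\lesssim p$.

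### A. Static extremal solution

We compare the evolving geometry with the quantum-corrected extremal hole, first studied by Trivedi [14].

**Lemma 2.** *On $x>0$, Eqs. (2.3)–(2.5) have a static solution with $N_e\to1$ at infinity and*

$$f_e=(1+O(\epsilon))\int_0^x\frac W2\asymp\frac{x^2}{r^3},\qquad |P_e|+x|P_e'|\lesssim\frac1{xr^2},\qquad \beta_e=\frac W2+\epsilon P_ef_e,$$

$$K_e=P_ef_e^2=\tfrac12V'f_e-\tfrac12\beta_e^2 .\tag{3.1}$$

*Proof.* Work first on $0<x\le1$. Given $P$ with $x|P|$ bounded, define

$$f=\int_0^xe^{-\epsilon\int_{x'}^xP}\,\frac W2\,dx',\qquad K=\int_0^xe^{-2\epsilon\int_{x'}^xP}\,\frac{V''f}2\,dx',$$

and replace $P$ by $K/f^2$. The exponentials lie between $(x/x')^{\pm C\epsilon}$, so $f\asymp x^2$ and $K=O(x^3)$. The map therefore preserves a ball in the norm $\sup x|P|$, and its Lipschitz constant is $O(\epsilon)$. At the fixed point $K=Pf^2$, which gives $fP'=V''/2-WP$.

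Differentiation shows that $\beta_e$ obeys (2.3), and that $\mathcal I=K_e-V'f_e/2+\beta_e^2/2$ obeys $\mathcal I'=-2\epsilon P_e\mathcal I$. Since $\mathcal I=O(x^2)$, it vanishes identically. This proves (3.1).

Now continue the ordinary differential equations to $x\ge1$. If $|P_e|\le Cr^{-4}$, then $f_e\asymp r$ and $\beta_e=O(1/r)$. Equation (3.1) returns $|P_e|\lesssim r^{-4}$ with a constant independent of $C$, so the bound persists to infinity. The bound on $P_e'$ follows from its equation. ∎

The explicit form of $W$ gives two consequences:

$$H-f_e=2+O(\epsilon),\qquad \frac{xW}{f_e}=\Big(1+\frac1r\Big)^2+O(\epsilon).\tag{3.2}$$

Write $\delta f=f-f_e$, and similarly for the other fields. Put $J=\delta K-2P_ef_e\delta f$. Subtracting the static equations gives the exact relations

$$(\delta f/N)_X=-\epsilon f_e\delta P/N,\qquad(\delta\beta/N)_X=-\epsilon\beta_e\delta P/N,\qquad\mathcal L\delta P=-W\delta P-P_e'\delta f,\tag{3.3}$$

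$$(J/N^2)_X=\mathcal A\,\delta f/N^2,\qquad \mathcal A=\tfrac12V''-2(P_ef_e)'-2\epsilon PP_ef_e,\tag{3.4}$$

$$N\partial_v\delta f|_X=\epsilon\big(f^2\delta P+P_e(\delta f)^2-J\big).\tag{3.5}$$

### B. Approach to extremality

On the shell $f=H-2M+O(\epsilon)$, which has one zero in $x>0$. Let $\mu(v)$ start at this zero and solve

$$\dot\mu=-\epsilon W(\mu)/4 ,$$

with $W$ regarded as a function of $x$. Then $\mu$ decays exponentially at a rate $\asymp\epsilon$, and $1+\mu=r_+^2+o(1)$ uniformly in time. Define

$$\bar v=v+\frac1\epsilon,\quad\theta=\epsilon^{1/10},\quad\zeta=x+\frac{2\theta}{\bar v},\quad E=\max\{\mu^2,\ \epsilon^{-1/4}\bar v^{-5/2}\},\quad\lambda=E^{2/5},\quad r_1=\bar v^{9/10}.$$

The two entries of $E$ cross once, at a cooling time $v_c\asymp\epsilon^{-1}\ln(1/\epsilon)$. We have $|\dot E|/E\lesssim\epsilon$ before $v_c$ and $|\dot E|/E=5/(2\bar v)$ after it. Therefore

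$$\lambda\ge\frac{\epsilon^{-1/10}}{\bar v},\qquad\frac{|\dot E|}E=o\big(\min\{\lambda,1/r_1\}\big).\tag{3.6}$$

Call $r\le r_A+4M+2$ the near zone and the rest the far zone.

**Proposition 3.** *For small $\epsilon$ the solution exists on $\mathcal M=\{0\le v\le e^{\Lambda/\epsilon},\ x\ge-\theta/\bar v\}$ and has the following properties.*

1. *Everywhere, $N\asymp1$ and $|P|\lesssim1/\zeta$. In the near zone,*
$$f\le f_e(\max\{x,0\})+C\theta^2/\bar v^2,\tag{3.7}$$
*where $f_e(0)=0$. Outgoing rays cross the curves $x=-\alpha\theta/\bar v$, $\frac12\le\alpha\le1$, only inwards.*
2. *For $v\le v_c$, $N=1+O(\epsilon\ln\frac1\epsilon)$. The apparent horizon $f=0$ lies at $x_h=\mu(1+O(\epsilon^{1/3}))$, and $\dot x_h=-(1+o(1))\epsilon W(x_h)/4$.*
3. *For $v\ge v_c$ and $x>0$ in the near zone, $|\delta f|\lesssim\epsilon^{1/4}\bar v^{-2}$.*
4. *For $x\ge\epsilon^2$ in the near zone,*
$$N=1+o(1),\quad\beta=(1+o(1))\frac W2+o(\mu+\epsilon),\quad f=f_e(x)-(1+o(1))f_e(\mu)+o(\epsilon^2).$$

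*Proof.* We argue by continuity in $v$. Assume the following up to some time:

- **(H1)** $|P|\le C_1/\zeta$, and $|P|\le r^{-3}$ for $r\ge\bar v^2$.
- **(H2)** $1\le H-f\le2M+1$ in the far zone.
- **(H3)** $|\delta P|\le C_2E\,x^{1/2}/f_e^2$ for $x>0$ and $r\le r_1$.
- **(H4)** For $v\le v_c$, $f$ has a zero with $|x_h/\mu-1|\le\epsilon^{1/3}$. For $v\ge v_c$, $|\delta f|\le E$ at $x=\epsilon^{1/2}$.

These hold initially if $C_1$ and $C_2$ are large, and we improve each of them. We choose $C_1$ first, then $C_2$, and finally $\epsilon$. A constant that multiplies a positive power of $\epsilon$ may depend on both $C_1$ and $C_2$.

We use one elementary fact twice. If $\mathcal LY=-\Gamma Y+\mathcal F$ along a ray, with $\Gamma>0$ and $|\mathcal F|\le C\Gamma$, then $|Y|$ never exceeds the larger of $C$ and its starting value.

*Step 1: bounds on $N$ and $f$.* By (H1) and (2.3),

$$|\ln N|\lesssim C_1\epsilon\ln\bar v,\qquad |\ln(N(x)/N(x'))|\le C_1\epsilon|\ln(\zeta/\zeta')|.$$

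This gives the statements about $N$ in parts 1 and 2.

Let $x_1=x_h$ for $v\le v_c$ and $x_1=\epsilon^{1/2}$ afterwards, and set $D=-\delta f(x_1)$. Then $D=f_e(x_h)\asymp E$ before $v_c$, and $|D|\le E$ after it. In the near zone,

$$|\delta P|\lesssim\min\{1/x,\ C_2Ex^{-7/2}\}.$$

In the far zone, $|\delta P|\lesssim C_2E/r$ for $r\le r_1$. Integrating the first equation of (3.3) from $x_1$ gives

$$|\delta f|\lesssim E+\epsilon C_2E\,(x+\lambda)^{-1/2}\qquad\text{(near zone, }x>0),\tag{3.8}$$

$$|\delta f+D|\lesssim\epsilon^{1/2}Er^2\qquad(r\le r_1).\tag{3.9}$$

Equation (3.9) holds for all $x>0$ when $v\le v_c$, because then $\epsilon\lambda^{-1/2}\ll\epsilon^{1/2}$. For $v\ge v_c$ it holds on $x\ge\epsilon^{1/2}$.

For $v\ge v_c$, Eq. (3.8) gives $|\delta f|\lesssim E+\epsilon C_2\lambda^2\lesssim\epsilon^{1/4}\bar v^{-2}$, which is part 3. For $v\le v_c$, Eq. (3.9) gives $\delta f<0$ in the near zone. So at all times

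$$\delta f\le C\epsilon^{1/4}\bar v^{-2}\qquad\text{(near zone, }x>0).\tag{3.10}$$

Integrating $(f/N)_X=W/2N$ into $x<0$ now proves (3.7). On the curve $x=-\alpha\theta/\bar v$, a ray has $dx/dv=f/N\le C\theta^2/\bar v^2$. The curve itself moves with the larger velocity $\alpha\theta/\bar v^2$, so it can only be crossed inwards. In particular, the past of a ray in $\mathcal M$ stays in $\mathcal M$ down to the shell.

*Step 2: improvement of (H1) and (H2).* In the near zone,

$$\mathcal L(\zeta P)=\tfrac12\zeta V''-\Gamma\zeta P,\qquad\Gamma=W-\frac{f-2\theta N/\bar v^2}\zeta .$$

For $x\ge\theta/\bar v$, Eqs. (3.7) and (3.2) give $\Gamma\ge W-f_e/x\gtrsim\zeta$. For $|x|\le\theta/\bar v$, they give $\Gamma\ge N/(3\bar v)-C\theta/\bar v\ge\zeta$. Hence $\zeta|P|$ is bounded by a constant independent of $C_1$.

In the far zone, (H2) gives $f\asymp r$, so rays move outwards, and (2.3) gives $K=O(r^{-2})$. Along a ray,

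$$\frac{d(H-f)}{dX}=\frac{\epsilon K}f=O(\epsilon r^{-3}),\qquad\frac{d(Pf^2)}{dX}=\tfrac12V''f-2\epsilon PK=O(r^{-4}).$$

A ray enters the far zone either from the shell, where $H-f=2M+O(\epsilon)$, or from the near zone, where $H-f=2+D+o(1)$. By (H4), $-o(1)\le D\le2M-2+o(1)$. Thus, in the far zone,

$$2-o(1)\le H-f\le2M+o(1),\qquad \delta f\le o(1),\qquad|\delta f|\lesssim1.\tag{3.11}$$

This improves (H2).

If the ray enters at radius $r_{\rm in}$, then $|P|\lesssim r^{-2}r_{\rm in}^{-2}$, again with a constant independent of $C_1$. Rays have bounded speed, so $r_{\rm in}\ge r/2$ when $r\ge\bar v^2$. This improves (H1).

*Step 3: improvement of (H3).* Put $Y=f_e^2\delta P/(Ex^{1/2})$. It is bounded independently of $C_2$ on the shell, and also for $x\le\lambda$ by (H1). Elsewhere, (3.3) gives

$$\mathcal LY=-\Gamma Y-\frac{f_e^2P_e'\,\delta f}{Ex^{1/2}},\qquad\Gamma=\frac{f_e}{2x}+2\epsilon P_ef_e-k\,\delta f+\frac{N\dot E}E,$$

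where $k=2f_e'/f_e-1/(2x)$. By (3.2), $0<k\lesssim1/x$.

Consider $x\ge\lambda$ and $r\le r_1$. The first term of $\Gamma$ is $\asymp x/r^3$. By (3.6), (3.10) and (3.11), the other terms reduce it by at most a fraction $o(1)$. By (3.8) and (3.9), the source is $O(x/r^3)$ with a constant independent of $C_2$. No ray enters through $r=r_1$, since $\dot r_1=o(1)$. So $Y$ is bounded independently of $C_2$, which improves (H3).

*Step 4: improvement of (H4).* Integrate (3.4) from $x_1$ to infinity, using $|\mathcal A|\lesssim r^{-5}$. For $r\le r_1$, Eq. (3.9) and the bound on ratios of $N$ give

$$\frac{N(x_1)^2}{N^2}\,\delta f=-D+O(\epsilon^{1/2}Er^2).$$

By (3.11), the region $r\ge r_1$ contributes $O(r_1^{-3})=O(\epsilon^{9/20}E)$. Therefore, at $x_1$,

$$J=-D\big(\tfrac12V'-2P_ef_e\big)+O(\epsilon^{9/20}E),\qquad \delta K=-\tfrac12V'D+O(\epsilon^{9/20}E).\tag{3.12}$$

For $v\le v_c$ we have $D=f_e(x_h)$. Equations (3.1) and (3.12) then give $K(x_h)=-\frac18W^2(1+O(\epsilon^{9/20}))$. Differentiating $f(x_h,v)=0$ and using (2.5), we find

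$$N\dot x_h=\frac{2\epsilon K}W=-\frac{\epsilon W}4\big(1+O(\epsilon^{9/20})\big).$$

Integration over a time $v_c$ gives $|x_h/\mu-1|\lesssim\epsilon^{9/20}\ln(1/\epsilon)\ll\epsilon^{1/3}$.

For $v\ge v_c$, evaluate (3.5) at $x_1=\epsilon^{1/2}$. There $f^2\delta P=O(\epsilon^{1/4}E)$ by (H3), and $P_eD^2=O(E^2/x_1)$. With (3.12), this gives

$$N\dot D=-\tfrac12\epsilon D+O(\epsilon^{5/4}E).$$

Here $|\dot E|/E=o(\epsilon)$, and (3.9) gives $D/E=\frac14+o(1)$ at $v_c$. Hence $|D|\le E/2$ from then on.

All four assumptions are improved. The bounds control $X$, $\ln\Omega$ and their first derivatives on compact sets, so the solution continues throughout $\mathcal M$. This proves parts 1–3.

*Step 5: part 4.* The formula for $f$ follows from (3.9) and part 3. Next,

$$\ln N=\epsilon\int_x^\infty(P_e+\delta P)\,dX.$$

For $x\ge\epsilon^2$, the term $P_e$ and the region $r\le r_1$ contribute $O(\epsilon\ln\frac1\epsilon+\epsilon Er_1)=o(1)$. For $r\ge r_1$, write $\epsilon\,\delta P=-(\delta f_X+\epsilon P\delta f)/f_e$ and integrate by parts. By (3.11), the result is $O(1/r_1)$.

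Finally, (3.3), (H1) and (H3) give

$$|\delta\beta|\lesssim\epsilon\int\beta_e|\delta P|\,dX\lesssim\epsilon(\lambda+1/r_1)=o(\mu+\epsilon).$$

This completes the proof. ∎

### C. Redshift of the outgoing ray

Let $\gamma$ be the outgoing ray through $A$, and let $x_\gamma(v)$ be its position. Since $f>0$ for $r\ge r_A$, the ray lies in the near zone for $0\le v\le v_A$.

**Lemma 4.** *On this interval, $x_\gamma\ge-\theta/(2\bar v)$, $x_\gamma\ge\mu-o(1)$ and $\zeta_\gamma\gtrsim1/(1+z)$. Moreover,*

$$\epsilon\ln\frac{\Omega(A)}{\Omega(U_A,v)}=2[\mu(v)-\mu(v_A)]+2\epsilon\ln(1+z)+o(1).\tag{3.13}$$

*Proof.* The first bound follows from part 1 of Proposition 3. The third follows by integrating $d\zeta/dv\le C\zeta^2$, which is a consequence of (3.7). Because $N\asymp1$, the last equation of (2.4) shows that the left side of (3.13) equals $\epsilon\int_\gamma W\,dv/(2N)+O(\epsilon)$.

*Before $v_c$.* Put $\xi=x_\gamma-x_h$. We have $f/N=\int_{x_h}^{x_\gamma}W/2N$ and $|\dot x_h|\lesssim\epsilon\mu$. Hence

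$$d|\xi|/dv\gtrsim\xi^2\qquad\text{whenever }|\xi|\ge\epsilon^{1/2}.$$

If $\xi\le-\epsilon^{1/2}$ held at some time, it would persist. This is impossible, since $\xi>0$ at $A$ and $x_h\ll\epsilon^{1/2}$ at $v_c$. The second bound follows, and it is trivial after $v_c$.

The same differential inequality gives $\int|\xi|\,dv\lesssim\epsilon^{1/2}v_c+\ln(1/\epsilon)$. We may therefore replace $W(x_\gamma)/N$ by $W(\mu)$ at a cost $o(1)$. Since $\epsilon W(\mu)/2=-2\dot\mu$, this produces the first term of (3.13). The second term is $o(1)$ on this stretch.

*After $v_c$.* Here $\mu=o(1)$. The time spent in $|x|\le\theta/\bar v$ contributes $O(\epsilon\theta\ln\bar v)=o(1)$. For $x\ge\theta/\bar v$, part 3 gives $f=f_e(1+O(\epsilon^{1/20}))$, so the ray moves outwards.

Let $v'$ be the first time in $[v,v_A]$ with $x_\gamma\ge\theta/\bar v$, and put $x'=x_\gamma(v')$. The rest of the integral is

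$$\epsilon\int\frac{W\,dx}{2f}=(2+o(1))\,\epsilon\ln\frac1{x'}+O(\epsilon),$$

and $1+v_A-v'\asymp1/x'$. If $v'>v$, then $v'-v\le\theta/x'$. In either case $1+z\asymp1/x'$. Since $\epsilon\ln(1+z)\lesssim1$, we obtain the second term of (3.13).

Adding the two stretches proves the general case. ∎

## IV. Cutoff Surface Outside the Horizon

### A. With island

Consider a point on the ingoing ray $v$ at depth $\Delta=x_\gamma(v)-x$ below $\gamma$. Define

$$y=(U-U_A)\sqrt{\Omega(U,v)\,\Omega(U_A,v)}.$$

Equation (2.7) becomes

$$\mathcal S=X+2\epsilon\ln(yz\eta)+\epsilon\ln\frac{\Omega(A)}{\Omega(U_A,v)}-\epsilon\ln g(r_A).\tag{4.1}$$

Use the parameter $s$ with $ds=\Omega\,dU=-dX/N$ and $s=0$ on $\gamma$. The definition of $P$ gives

$$y_{ss}=\tfrac12N^2Py,\qquad y(0)=0,\qquad y_s(0)=1.$$

If $\Delta\lesssim\epsilon$ and $\zeta\gtrsim\Delta$ along the segment, then $|P|\Delta^2\lesssim\epsilon$. In that case

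$$y=s\,(1+O(\epsilon)).\tag{4.2}$$

**Lower bound for every QES.** Let a QES lie on the ingoing ray $v\ge0$, at any depth. By Lemma 1, its entropy is at least the value of $\mathcal S$ at any other point of that ray.

Choose the point $\Delta=\min\{\epsilon,\zeta_\gamma/3\}$. It lies in $\mathcal M$ by Lemma 4. There $y\gtrsim\epsilon/(1+z)$, and $\eta\ge(v-U)/(v-U_A)\gtrsim1$. As $z\ge2\sqrt\epsilon$, we get $\epsilon\ln(yz\eta)\ge-o(1)$. The right side of (3.13) is at least $-o(1)$, and $x_\gamma(v)\ge\mu(v_A)-o(1)$. Therefore every QES satisfies

$$\mathcal S\ge1+\mu(v_A)-o(1).\tag{4.3}$$

In particular, a QES near the inner horizon cannot reduce the entropy to the inner-horizon area.

**Existence.** Let $v_A\ge\epsilon^{-3/4}$. Follow $\gamma$ backwards from $A$, and stop at the first time $v_*$ at which

$$f=\tfrac25\epsilon W\qquad\text{or}\qquad x_\gamma=\tfrac52\epsilon .$$

On this part of the ray $f\ge\frac25\epsilon W$, so its duration is $O(\epsilon^{-1}\ln\frac1\epsilon)$.

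While $\mu\ge\epsilon^{1/2}$, we also have $\xi\gtrsim\epsilon$ and $\dot\xi\gtrsim\mu\xi$. That portion therefore lasts only $O(\epsilon^{-1/2}\ln\frac1\epsilon)$. It follows that

$$v_*\ge\epsilon^{-2/3},\qquad\mu(v_*)=\mu(v_A)+o(1).\tag{4.4}$$

Take $v_*\le v\le v_A-1$ and $0<\Delta\le9\epsilon/4$. Here $N=1+o(1)$ and $\eta=1+O(1/v)$. Equations (4.1) and (4.2) give

$$\mathcal S=\text{(a function of }v)-\Delta+2\epsilon\ln\Delta+o(\epsilon).$$

So $\mathcal S$ has an interior maximum at $\Delta=2\epsilon(1+o(1))$. By Lemma 1 it is unique, and hence it depends continuously on $v$.

Let $\Sigma(v)$ be the value of $\partial_v\mathcal S$ at this maximum. Any zero of $\Sigma$ is a QES. We have

$$\Sigma=\frac{f+\epsilon\beta}N-\frac{2\epsilon}z+O(\epsilon/v^2),$$

and the last term is $o(\epsilon^2)$ by (4.4).

Moving from $\gamma$ to the maximum lowers $f/N$ by $(1+o(1))\,\epsilon W(x_\gamma-\epsilon)$. Since $x_\gamma\gtrsim\mu+\epsilon$, part 4 of Proposition 3 gives $\epsilon\beta/N=(1+o(1))\,\epsilon W(x_\gamma-2\epsilon)/2$ at the maximum. With $f$ and $W$ now evaluated on $\gamma$, we obtain

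$$\Sigma=(1+o(1))f-(1+o(1))\frac{\epsilon W}2-\frac{2\epsilon}z .\tag{4.5}$$

At $z=1$ the ray is still a finite distance outside the horizon, so $f\gtrsim1$ and $\Sigma>0$. If the first stopping condition holds at $v_*$, then $\Sigma(v_*)<0$ directly.

Suppose instead that the second condition holds. At $v_*$ we have $f_e=(\frac{25}{16}+o(1))\epsilon^2$ and $f\ge(1-o(1))\epsilon^2$. By part 4, $f_e(\mu)\le(\frac9{16}+o(1))\epsilon^2$ there. Since $\mu$ decreases, $f\ge f_e/2$ on the rest of the ray. Thus

$$z\le(1+o(1))\int_{5\epsilon/2}^{x_\gamma(v_A)}\frac{2\,dx}{f_e}=(1+o(1))\frac{16}{5\epsilon},$$

and

$$\Sigma(v_*)\le\Big(\frac{25}{16}-\frac54-\frac58+o(1)\Big)\epsilon^2<0 .$$

In both cases $\Sigma$ changes sign, so there is a QES at some $v_I\in(v_*,v_A-1)$.

At $v_I$, Eq. (4.5) gives $f=O(\epsilon)$, and hence $x_\gamma=\mu+o(1)$. By (4.4) and (3.13), all terms of (4.1) other than $X$ are $o(1)$. This QES therefore attains the bound (4.3), and the minimum over all QES is

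$$S_{\rm island}=S_{\rm BH}(v_A)+o(S_0).\tag{4.6}$$

We can also locate this surface while the hole is hot, that is, for bounded $\epsilon v_A$. Since $\dot\xi\lesssim\xi+\epsilon$, the condition $f=O(\epsilon)$ requires $z\gtrsim\ln(1/\epsilon)$. The last term of (4.5) is then negligible, so $\xi=\epsilon(1+o(1))$ and

$$x_I=x_h-\epsilon(1+o(1)).\tag{4.7}$$

The island boundary is thus trapped, as in the near-horizon analyses [3,4].

### B. Without island

On the shell, $\Omega=g\asymp1$ along $\gamma$. Inserting (3.13) with $v=0$ into (2.6) gives

$$\mathcal S_{\rm no}=2[\mu(0)-\mu(v_A)]+4\epsilon\ln(1+v_A)+o(1).$$

Restoring units,

$$S_{\rm no}=2[S_0-S_{\rm BH}(v_A)]+\frac c3\ln(1+v_A)+o(S_0).\tag{4.8}$$

For $v_A\ge\epsilon^{-3/4}$, Eqs. (4.6) and (4.8) prove (1.3). At earlier times $S_{\rm no}=o(S_0)$, and (4.3) shows that no QES competes with it.

Up to $o(1)$, the difference of the two branches in units of $S_e$ is the increasing function

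$$2r_0^2-3r_+(v_A)^2+4\epsilon\ln(1+v_A).\tag{4.9}$$

Any exchange of dominance must occur where this function is $o(1)$. The condition $r_0^2=3/2$ is equivalent to $a=2\sqrt6/5$.

If $r_0^2>3/2$, the zero occurs at $v_A\asymp1/\epsilon$, where the logarithm is negligible and $r_+^2=2r_0^2/3+o(1)$. Integrating (1.2) gives (1.4).

If $r_0^2<3/2$, the first two terms of (4.9) never exceed $2r_0^2-3<0$. The zero then occurs only after $r_+$ has relaxed to $1$, at $4\epsilon\ln v_A=3-2r_0^2+o(1)$. This time lies within the range of Proposition 3, and it gives (1.5). The theorem is proved. ∎

## V. Extremal RN Black Hole

For $v_A\ge\epsilon^{-2}$ the hole has cooled, and part 4 of Proposition 3 shows that its exterior is close to the static extremal solution. The entropy without an island is finite:

$$S_{\rm no}=2(S_0-S_e)+\frac c3\ln v_A+o(S_0).\tag{5.1}$$

Half of the logarithm comes from the redshift in the throat. Its JT counterpart is the power-law tail of the ray-tracing function of [4]. The other half comes from the growing length of the ingoing interval in (2.6).

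At these times, $f=(1+o(1))x^2/4$ and $z=(1+o(1))4/x$ on the relevant part of $\gamma$. The condition $\Sigma=0$ in (4.5) becomes $x^2/4=\epsilon x$ to leading order. Hence

$$x_\gamma(v_I)\simeq4\epsilon,\qquad x_I\simeq2\epsilon,\qquad v_A-v_I\simeq1/\epsilon .\tag{5.2}$$

Since $x_I>\theta/\bar v$, outgoing light escapes from this surface. It lies a radial distance $cG/(12\pi r_e)$ outside the static extremal horizon, in agreement with the zero-temperature islands of [6,19]. So the same construction gives a trapped boundary (4.7) at early times and an exterior boundary at late times. Such a crossing was found in JT gravity in [10].

The finiteness of (5.1) can also be checked on the fixed extremal background of [6]. There

$$e^{2\rho}=\frac{(1-1/r)^2}{(1-1/r_s)^2},$$

where $r_s=-U/2$ is the radius at which the ray leaves the shell. For the ray through $A$, $r_s-1\simeq2/v_A$. Equation (2.6) then gives $S_{\rm no}=\frac c3\ln v_A+O(c)$, which matches (5.1) with $S_0=S_e$.

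The divergence found in [6] comes from evaluating the RN conformal factor at $r=0$. In a collapse geometry the slice can end at the regular centre instead, where $\rho=0$.

## VI. Conclusions

We have derived the Page curve of a one-sided charged black hole from a solution of the semiclassical field equations. One formula, Eq. (1.3), covers the hot, near-extremal and extremal stages. Table I compares the leading results with those on a fixed background.

| RN black hole | Without island | With island | Page time |
|---|---|---|---|
| Fixed, non-extremal [6] | $c\kappa v/12$ | $S_{\rm BH}$ | $12S_{\rm BH}/(c\kappa)$ |
| Fixed, extremal [6] | ill-defined | $S_{\rm BH}$ | ill-defined |
| Backreacting, $a<a_c$ | $2[S_0-S_{\rm BH}(v)]$ | $S_{\rm BH}(v)$ | Eq. (1.4) |
| Backreacting, $a>a_c$ | $2(S_0-S_e)+\frac c3\ln v$ | $S_e$ | $\ln v\simeq\frac3c(3S_e-2S_0)$ |

*Table I. Entropies near the transition, and the Page time.*

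The charge thus separates two regimes. Below $a_c\approx0.98$, thermal radiation carries enough entropy to reach the Page transition. Above $a_c$ it does not, and the transition is delayed from a time of order $S_e/c$ to a time exponential in $S_e/c$.

The result has the following limits.

- The error $o(S_0)$ does not resolve the transition at $a=a_c$ exactly.
- The constants depend on $a$. Exactly extremal initial data are treated only on the fixed background.
- Proposition 3 does not assert that trapped surfaces persist after $v_c$. Boyanov, Hilditch and Semião [15] saw them disappear numerically, and our argument allows either outcome.
- The theorem concerns the semiclassical $s$-wave model. It omits greybody factors, discharge and quantum fluctuations of the throat [20], all of which can matter for a physical black hole well before the time (1.5).
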